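\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}

\title{A Computer-Free Proof that Five-by-Five Games\\
Have at Most 31 Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ickstadt, Theobald, and von Stengel showed that a non-degenerate
$5\times5$ bimatrix game has at most 31 Nash equilibria, which was the
last open case of a conjecture of Quint and Shubik.
Their proof runs computer checks on more than 160,000 classified
polytopes.
We give a proof that needs no computer and no list of polytopes.
It counts the vertices of a best-response polytope that are not
equilibria, one three-dimensional face at a time.
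In a counterexample, one such face would be a cube of equilibrium
vertices, and the three pairs of opposite sides of this cube lead to a
contradiction.
\end{abstract}

\section{Introduction}

The Nash equilibria of a bimatrix game are determined by two polytopes,
one for each player, whose facets are labeled with pure strategies.
If the game is non-degenerate, then an equilibrium is a pair of vertices
with complementary labels.
Counting equilibria is therefore a combinatorial problem about
polytopes.
We give a new proof that a non-degenerate $5\times5$ game has at most 31
Nash equilibria.

The game with two $n\times n$ identity matrices as payoffs has $2^n-1$
Nash equilibria, and \citet{QS} conjectured that no non-degenerate game
of this size has more.
\citet{vS99} refuted this for $n\ge6$.
For $n=4$, \citet{Keiding} derived it from the list of polytopes by
\citet{GS}, and \citet{MP} gave a proof without that list.
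The case $n=5$ is a theorem of \citet{ITvS25}.
They compute stable sets in the graphs of 159,375 five-dimensional and
more than a thousand four-dimensional polytopes classified by
\citet{Firsching}, and treat the remaining cases by hand.
To our knowledge this is the only previous proof.
Ours replaces all of these computations by a few case distinctions
around a single cube.

We take two ideas from \citet{ITvS25} and reprove both.
First, adjacent equilibrium vertices have opposite index in the sense of
\citet{Shapley}, so the index is a proper two-coloring of these
vertices.
Second, the partners of a cube of equilibrium vertices form a cube in
the other polytope, which they use in dimension four.
The loss of one equilibrium on each triangle goes back to
\citet{Keiding}, and is stated for all odd polygons by \citet{ITvS26}.
That paper also bounds $4\times5$ games by computer, which we do not
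use.

The new part is a count over the ridges, the three-dimensional faces, of
one polytope.
Call a vertex \emph{blank} if it is not an equilibrium vertex.
A counterexample has at most eight blank vertices, each of which lies on
ten of the at most 45 ridges.
A ridge has at least two blank vertices unless it is a cube or a
hexagonal prism.
This is a classical count modulo three, related to a theorem of Fisk
(see \citealp{Izm}).
Since $8\cdot10<45\cdot2$, such exceptional ridges must be present.
We show that any two facets meet, that every facet has exactly four
blank vertices, and that some ridge is a cube with none.
Each pair of opposite sides of this cube then defines another ridge, and
there are not enough blank vertices for all three of these.

Section~\ref{s:prelim} fixes notation.
Section~\ref{s:color} introduces colorings, and Section~\ref{s:ridges}
counts blank vertices on ridges and facets.
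Section~\ref{s:cubes} studies a facet that contains a cube.
The bound of 31 is proved in Section~\ref{s:five}.

\section{Preliminaries on games and polytopes}
\label{s:prelim}

A bimatrix game is \emph{non-degenerate} if no mixed strategy has more
pure best responses than the size of its support.
Let $(A,B)$ be such a $5\times5$ game.
We may assume that all payoffs are positive.
Its \emph{best-response polytopes} are
\[
P=\{x\in\reals^5\mid x\ge\0,\ B^\top x\le\1\},\qquad
Q=\{y\in\reals^5\mid Ay\le\1,\ y\ge\0\}.
\]
In each of them, the ten inequalities are \emph{labeled} in this order
by the five rows and five columns of the game.
A point has the labels of its binding inequalities.
We use the following standard facts \citep{vS02}.
Both polytopes are simple, and each vertex has exactly five labels.
An \emph{equilibrium} is a pair of vertices $x\in P$ and $y\in Q$ with
complementary sets of labels.
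We then call $x$ an \emph{equilibrium vertex} and $y$ its
\emph{partner}.
The equilibria other than $(\0,\0)$ are in bijection with the Nash
equilibria.

\begin{theorem}[\citealp{LH}; \citealp{Shapley}]
\label{t:LH}
For each label $h$, the vertices and edges of $P\times Q$ that have all
labels except possibly $h$ form disjoint paths and cycles.
The ends of the paths are exactly the equilibria, whose number is
therefore even.
Every equilibrium has an index $+1$ or $-1$, independent of~$h$, and the
two ends of a path have opposite index.
\end{theorem}

By the Dehn--Sommerville equations \citep[chapter~9]{Gruenbaum}, a
simple 5-polytope with $f$ facets and $m$ disjoint pairs of facets has
\begin{equation}
\label{DS}
(f-3)(f-4)-2m
\end{equation}
vertices.
This is at most 30 if $f\le9$, so \emph{we assume from now on that $P$
has ten facets}.
Then $P$ has $42-2m$ vertices.
It is called \emph{dual-neighborly} if $m=0$.

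We write sets of labels as words.
The face $P_w$ consists of the points of $P$ that have all labels
in~$w$, and $w$ \emph{occurs} if $P_w$ is not empty.
Occurring words with one, two, three, and five letters define facets,
\emph{ridges}, \emph{polygons}, and vertices, respectively.
Two vertices are adjacent if and only if they share four labels.
The words $v$ disjoint from $w$ such that $wv$ occurs form a
triangulated sphere $\lk(w)$, which is dual to the boundary of~$P_w$.
Its points are labels.
The link of a polygon is a cycle, written like $(i,j,k)$.
The link of a ridge is a 2-sphere with at most eight labels.
We call the two-dimensional simplices of a link \emph{triples}, and keep
the word ``triangle'' for polygons of~$P$.
The join of two complexes is denoted by~$*$, where $\{u,u'\}$ stands for
two isolated points.

Suppose that the ridge $P_{ab}$ is a cube.
Its link is an octahedron $O$, whose three pairs of antipodal labels are
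the \emph{diagonals} of the cube.
Let $j$ be a label of $O$ such that $P_{aj}$ is also a cube.
Then $\lk(aj)=\{b,x\}*\lk(abj)$ for a label $x$, which we call
\emph{opposite to $b$} in~$P_{aj}$.
It gives a vertex $axt$ for each of the four triples $t$ of $O$ that
contain~$j$.
Hence two such labels $j$ that are not antipodal have the same~$x$.
If $x$ is the antipode of~$j$, then these four vertices complete the
sphere $\lk(a)$, which has only seven labels.

\section{Equilibria as a coloring}
\label{s:color}

A \emph{coloring} gives one of two colors to some of the vertices of
$P$, such that adjacent vertices never have the same color.
The other vertices are \emph{blank}.
Every closed walk of odd length contains a blank vertex.
Let $N$ be the number of blank vertices, and $n(w)$ the number of those
on~$P_w$.
Then
\begin{equation}
\label{sums}
\sum_a n(a)=5N,\qquad \sum_{\{a,b\}}n(ab)=10N .
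\end{equation}
A face is \emph{full} if it has no blank vertex.

\begin{lemma}
\label{l:game}
\textup{(a)} Giving each equilibrium vertex its index as a color defines
a coloring, the \emph{index coloring}.

\textup{(b)} Let $P_w$ be a square or a cube that is full in the index
coloring, and let $J$ be the set of labels found on none of its
vertices.
Then every vertex outside $P_w$ that has no label in $J$ is blank.
\end{lemma}

\begin{proof}
(a) Let $x$ and $x'$ be adjacent equilibrium vertices with partners $y$
and~$y'$, and let $h$ be the label of $x$ that $x'$ lacks.
Then $y$ and $y'$ are adjacent, and $(x,y),(x',y),(x',y')$ is a path as
in Theorem~\ref{t:LH}.

(b) The partner of a vertex $wt$ of $P_w$ is $Jt'$, where $t'$ is
antipodal to $t$ in $\lk(w)$.
So the link of $J$ in $Q$ contains the sphere $\lk(w)$, and equals it
because both have the same dimension.
An equilibrium vertex with no label in $J$ has a partner with all labels
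in~$J$, and therefore lies on~$P_w$.
\end{proof}

\section{Blank vertices on ridges and facets}
\label{s:ridges}

In this section and the next, the coloring is arbitrary.
We use the following count twice.
\begin{equation}
\label{three}
\parbox{.85\textwidth}{Let $H$ be a set of colored vertices of a ridge
such that exactly three edges of the ridge leave~$H$.
Then the ends in $H$ of these edges all have the same color.}
\end{equation}
Indeed, let $H$ have $r$ vertices of the first color and $s$ of the
second, and let $k$ of the three ends have the first color.
Counting the edges inside $H$ gives $3r-k=3s-(3-k)$, so $k$ is $0$
or~$3$.

\begin{lemma}
\label{l:ridge}
A ridge with at most one blank vertex has no odd polygon, and the three
neighbors of a blank vertex on this ridge have the same color.
A ridge with no odd polygon is a cube or, if it has eight facets, a
hexagonal prism.
\end{lemma}

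\begin{proof}
By (\ref{three}), the neighbors of a single blank vertex have the same
color, so the graph of the ridge is bipartite.
If there is no odd polygon, then all labels in the link have even
degree.
Such a triangulated 2-sphere is 3-colorable \citep{Heawood}.
One of the three classes has at most two labels, and every triple
contains exactly one of them.
Hence the link is $\{u,u'\}*C$ for a cycle $C$ of length 4 or~6.
\end{proof}

\begin{lemma}
\label{l:prism}
Let $\lk(ab)=\{u,u'\}*(1,2,3,4,5,6)$.
Then $P_a$ contains four disjoint triangles.
If $auu'$ occurs, then there are five, unless, up to rotation of the
hexagon, $auu'13$ is a vertex that lies on none of the four.
\end{lemma}

\begin{proof}
Call a vertex an \emph{ear} if it consists of $au$ or $au'$ and three
consecutive labels of the hexagon, or of $auu'$ and two consecutive
labels.
An ear forms a triangle with two vertices of the prism~$P_{ab}$.
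These triangles are disjoint, because a vertex of the prism has only one
further neighbor in~$P_a$.

Removing $b$ from $\lk(au)$ and from $\lk(au')$ leaves two triangulated
hexagons.
If $auu'$ does not occur, then they have no interior labels and give two
ears each.
Otherwise, $\lk(auu')$ is a cycle inscribed in the hexagon.
An edge of this cycle that is a side of the hexagon gives one ear.
Any other edge cuts off a piece without interior labels from both
triangulated hexagons, and gives two ears.
This makes at least five ears, or four if the cycle is $(1,2,3)$ up to
rotation.
\end{proof}

\begin{lemma}
\label{l:two}
If $n(a)\le2$, then $P_a$ is a 4-cube.
\end{lemma}

\begin{proof}
Suppose that a ridge $R$ in $P_a$ has an odd polygon.
By Lemma~\ref{l:ridge}, $P_a$ has two blank vertices $v,w$, which lie on
every such ridge.
The number of odd polygons of $R$ is even, and each of them lies on a
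different further ridge in~$P_a$.
At most three ridges in $P_a$ contain $v$ and~$w$.
So $vw$ is an edge, and the odd polygons of $R$ are the two that contain
it.
The third polygon of $R$ at $v$ is even, and $v$ is its only blank
vertex.
Hence we can extend the coloring of $R$ to~$v$, which contradicts
Lemma~\ref{l:ridge}.

By Lemmas~\ref{l:ridge} and~\ref{l:prism}, all ridges in $P_a$ are
therefore cubes.
Let $P_{ab}$ be one of them.
The same label $x$ is opposite to $b$ in its six neighbors, so
$\lk(a)=\{b,x\}*\lk(ab)$.
\end{proof}

The next lemma is the only one that moves facets of~$P$.

\begin{lemma}
\label{l:delete}
\textup{(a)} If $P_a$ is a 4-cube, then $P$ has at most 38 vertices.

\textup{(b)} If $P$ is dual-neighborly and $P_{ab}$ is a cube, then the
cube has a diagonal $ii'$ such that $aii'$ occurs and $bii'$ does not.
\end{lemma}

\begin{proof}
The cone over $P$ is defined by ten linear forms on $\reals^6$.
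After a small perturbation, any six of them are independent.
Omitting the form with label $a$ leaves a pointed cone, whose
cross-section is a simple 5-polytope $P'$ with nine facets.
We can view $P$ as the part of $P'$ on one side of a hyperplane $H$ that
contains~$P_a$.
Let $Z$ be the set of vertices of $P'$ on the other side.

(a) Each vertex of $P_a$ lies on an edge of $P'$ with one end $z\in Z$,
and has four of the labels of~$z$.
Vertices with the same $z$ are therefore pairwise adjacent.
In a 4-cube there are at most two of them, so $|Z|\ge8$.
By (\ref{DS}), $P$ has at most $30-8+16$ vertices.

(b) A face of $P'$ that meets both $Z$ and $P$ also meets~$H$.
Some $z\in Z$ has label~$b$, because $P_{ab}$ is not empty.
If $c$ is another label of~$z$, then $P'_{bc}$ meets $Z$ and~$P$, so
$abc$ occurs.
Thus $z$ has four labels of the octahedron $\lk(ab)$, which include a
diagonal~$ii'$.
The face $P'_{bii'}$ contains $z$ and misses~$H$, so it misses~$P$.
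The face $P'_{ii'}$ contains $z$ and meets~$P$, so it meets~$H$.
\end{proof}

\section{A facet that contains a cube}
\label{s:cubes}

In this section, $P$ is dual-neighborly and \emph{we omit the letter $a$
from all words for faces of~$P_a$}.
Ridges then have one letter, polygons two, and vertices four.
Faces of $P$ that do not lie in $P_a$ are always written as~$P_w$.

Let the ridge $b$ be a cube with link $O$ and diagonals $11'$, $22'$,
$33'$, and let $c$ and $d$ be the two remaining labels.
Removing $b$ from the link of $a$ leaves a 3-ball with boundary $O$ and
interior labels $c,d$.
A diagonal is \emph{present} if it is an edge of this ball.
By Lemma~\ref{l:delete}(b), applied to $a,b$ and to $b,a$, at least one
diagonal is present and at least one is not.

For $j$ in~$O$, removing $b$ from $\lk(j)$ leaves a triangulated square
$D_j$ with boundary $(i,k,i',k')$, say.
If $ii'j$ occurs, then $ii'$ is a \emph{chord at~$j$}.
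There is at most one chord at~$j$.
It divides $D_j$ into two \emph{halves}, one \emph{at~$k$} and one
\emph{at~$k'$}.
The vertices \emph{in} a half are the vertices $jt$ for its triples~$t$.

\begin{lemma}
\label{l:half}
Let the cube $b$ be full.

\textup{(a)} Every half contains a blank vertex.

\textup{(b)} If $11'22'$ is a vertex, then $P_a$ has at least four blank
vertices other than $11'22'$.
\end{lemma}

\begin{proof}
(a) Exactly three edges of the ridge $j$ leave the half at~$k$.
Two of them lead to $bijk$ and $bi'jk$, which have different colors.
By (\ref{three}), the half is not fully colored.

(b) The triples $11'2$ and $11'2'$ form a disk with boundary
$(1,2,1',2')$, and so do $122'$ and $1'22'$.
These disks divide the ball into the simplex $11'22'$ and two further
parts.
The part along the first disk contains a half of $D_2$ and a half
of~$D_{2'}$.
Their blank vertices are distinct, because the edge $22'$ is not in this
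part.
The other part gives two more in the same way.
\end{proof}

\begin{lemma}
\label{l:adjacent}
Suppose that the cube $b$ is full, the ridge $3$ is a cube, $11'$ and
$22'$ are present, and $P_a$ has at most four blank vertices.
Then it has exactly four.
Unless $11'22'$ is a colored vertex, the polygons $11'$ and $22'$ are
triangles with exactly one blank vertex each.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:half}(b), we can assume that $11'22'$ is not a vertex.
Let $d$ be opposite to $b$ in the cube~$3$.
The vertices outside the two cubes form a ball with boundary
$\{d,3'\}*(1,2,1',2')$ and interior label~$c$.
The cycle $\lk(11')$ cannot contain both $d$ and $3'$, because the disk
formed by $11'd$ and $11'3'$ would separate $2$ from~$2'$.
So this cycle is $(j,x,c)$ or $(2,x,2',c)$, where $j\in\{2,2'\}$ and
$x\in\{d,3'\}$.
The cycle $\lk(22')$ has the analogous form, with a label
$y\in\{d,3'\}$.
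Here $y\ne x$, since $11'$ and $22'$ would cross in $\lk(x)$.

Each vertex $11'jx$ or $22'iy$, where $i\in\{1,1'\}$, forms a triangle
with two vertices of one of the cubes, and these triangles are disjoint.
If $\lk(11')=(2,x,2',c)$, then there are at least three of them.
Moreover, $xc$ does not occur, so the ridge $c$ has at most five facets
and has two further blank vertices.
This is too many, and the same holds for $22'$.
After renaming, we therefore have
\[
\lk(11')=(2',d,c),\qquad \lk(22')=(1',3',c).
\]

The only other possible vertex of the ball without label $c$ is $d3'12$.
If it exists, then the ridge $c$ is a cube with diagonals $d2'$, $1'3'$,
$12$.
All three occur together with~$a$, contrary to Lemma~\ref{l:delete}(b).
So the ball consists of $d11'2'$, $1'22'3'$, and
\[
cd11',\ cd12,\ cd1'2,\quad c22'3',\ c123',\ c12'3',\quad
c11'2',\ c1'22' .
\]
The triangles $d2'$, $1'3'$, $cd$, $c3'$ are disjoint.
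Each of them has one blank vertex, and all other vertices are colored.

The pentagon $12$ has link $(b,3,d,c,3')$, so $cd12$ or $c123'$ is
blank.
The path
\[
b1'23,\ d1'23,\ cd1'2,\ c1'22',\ c11'2',\ c12'3',\ b12'3'
\]
has even length and joins antipodal vertices of the cube~$b$, so $cd1'2$
or $c12'3'$ is blank.
This accounts for the blank vertices of the triangles $cd$ and~$c3'$.
Hence $cd11'$ and $c22'3'$ are colored, as are $c11'2'$ and $c1'22'$.
\end{proof}

\begin{lemma}
\label{l:threeblank}
Suppose that $P_a$ has at most three blank vertices.
Then the other labels can be named $p,q,r,p',q',r',u,u',c$ so that the
blank vertices of $P_a$ are
\begin{equation}
\label{blanks}
uu'p'q',\qquad cup'r',\qquad cu'q'r' .
\end{equation}
The polygon $uu'$ is a triangle.
The ridge $p$ is a cube with diagonals $qq',rr',uu'$, of which only
$uu'$ is present, and the same holds with $p,q,r$ permuted.
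\end{lemma}

\begin{proof}
Each blank vertex lies on four of the nine ridges in~$P_a$, so some
ridge $p$ has at most one.
It is a cube by Lemmas~\ref{l:ridge} and~\ref{l:prism}.
While we determine the combinatorial type of~$P_a$, we can assume that
this cube is full: ignore all colors outside~$P_a$, color the blank
vertex of the cube, and make its fourth neighbor blank instead.

Some diagonal $qq'$ is not present.
Then the ridges $q$ and $q'$ are disjoint, so one of them, say~$q$, has
at most one blank vertex.
It has at most seven facets and is therefore a cube.
By Lemma~\ref{l:adjacent}, a second diagonal $rr'$ is not present, and
in the same way $r$ is a cube.
The third diagonal $uu'$ is present.
Let $p'$ be opposite to $p$ in the cubes $q$ and~$r$, and let $c$ be the
last label.
The vertices of the three cubes consist of one letter from each of the
pairs $uu',pp',qq',rr'$, but not all of $p',q',r'$.

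The labels of the cycle $\lk(uu')$ are among $p',q',r',c$.
They include~$c$, since otherwise the link of $a$ would be complete
without~$c$.
An edge $p'q'$ of this cycle gives a triangle with vertices $uu'p'q'$,
$up'q'r$, $u'p'q'r$.
A cycle of length four gives two such triangles, and the ridge $c$ is
then a tetrahedron disjoint from them, which makes four blank vertices.
So we can assume that $\lk(uu')=(p',q',c)$.
The only way to complete the spheres $\lk(u)$ and $\lk(u')$ is with the
vertices $cup'r'$, $cuq'r'$, $cu'p'r'$, $cu'q'r'$.

Now return to the given coloring.
The triangles $p'q'$, $cp'$, $cq'$ are disjoint, so they contain one
blank vertex each, and there is no other.
The pentagon $ur'$, with link $(p,q,p',c,q')$, meets them only in
$cup'r'$ and $cuq'r'$, and similarly for the pentagon $u'r'$.
Up to exchanging $u$ and~$u'$, this gives the last two vertices in
(\ref{blanks}).
The triangle $uu'$ gives the first.
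\end{proof}

\section{Five-by-five games}
\label{s:five}

\begin{theorem}
\label{t:main}
A non-degenerate $5\times5$ bimatrix game has at most 31 Nash
equilibria.
\end{theorem}

Suppose that the game has more.
The number of equilibria is even and counts $(\0,\0)$, so the index
coloring has at least 34 colored vertices.
We call any coloring with this property \emph{large}.
By (\ref{DS}), a large coloring has $N\le8-2m$.
The next three lemmas hold for every large coloring.

\begin{lemma}
\label{l:neighborly}
The polytope $P$ is dual-neighborly.
\end{lemma}

\begin{proof}
A facet that is a 4-cube is disjoint from some other facet.
If $m\ge3$, then $N\le2$, and all facets are 4-cubes by
Lemma~\ref{l:two}.
This gives $m\ge5$ and at most 32 vertices.

Let $m=2$.
Then $N\le4$, so by (\ref{sums}) and Lemma~\ref{l:two} at least four
facets are 4-cubes.
They must be the facets of the two disjoint pairs $uu'$ and~$vv'$.
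With $O=\lk(uv)$, we get $\lk(u)=\{v,v'\}*O$ and $\lk(v)=\{u,u'\}*O$,
and then $\lk(u')=\{v,v'\}*O$.
So $P$ is a 5-cube, which has only 32 vertices.

Let $m=1$, with disjoint facets $P_a$ and~$P_d$.
By Lemma~\ref{l:delete}(a), no facet is a 4-cube.
Since $N\le6$, every facet has exactly three blank vertices, and $N=6$.
So $n(ax)+n(dx)=3$ for each of the other eight labels~$x$, and $P_{ax}$
or $P_{dx}$ is a cube by Lemma~\ref{l:ridge}.
Hence $P_a$, say, contains four cubes.
Let $P_{ab}$ be one of them, with link~$O$, and let $c$ be the remaining
label.
It is opposite to $b$ in every cube $P_{aj}$ with $j$ in~$O$.
The sphere $\lk(ac)$ has only labels of~$O$.
Either it contains at least seven triples of~$O$, coming from three such
cubes, or it is itself an octahedron and contains the four triples of
$O$ at some~$j$.
In both cases it equals~$O$, and $P_a$ is a 4-cube after all.
\end{proof}

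\begin{lemma}
\label{l:four}
We have $N=8$, and $n(a)=4$ for every label~$a$.
\end{lemma}

\begin{proof}
By (\ref{sums}) and $N\le8$, it suffices to show $n(a)\ge4$.
Suppose that $n(a)\le3$, and name the labels as in
Lemma~\ref{l:threeblank}.
By Lemma~\ref{l:delete}(b), none of $puu'$, $quu'$, $ruu'$ occurs
in~$P$.
The ridge $P_{uu'}$ contains a triangle, so it has a blank vertex
besides $auu'p'q'$.
Neither this vertex nor the three blank vertices of $P_a$ have a label
$p$, $q$, or~$r$.
So the sets $X_p,X_q,X_r$ of blank vertices with these labels lie in a
set $M$ of at most four vertices, all outside~$P_a$.
Each of the three sets has at least three elements by
Lemma~\ref{l:threeblank}.

Suppose that one of them has exactly three.
By (\ref{blanks}), if a facet has three blank vertices, then every other
label is on none or exactly two of them.
It follows that $X_p,X_q,X_r$ are three different triples in~$M$.
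Their common vertex has a label other than $p,q,r$.
This label is on exactly one of any two other vertices of~$M$, which is
impossible for three vertices.

So $X_p=X_q=X_r=M$, and the polygon $P_{pqr}$ has four vertices without
label~$a$.
Its link contains $u,a,u'$ consecutively.
Let $x$ be the other neighbor of $u$ in this link.
The only possible blank vertex of the ridge $P_{pu}$ is $pqrux$, and
this ridge has at most seven facets, so it is a cube.
Its square $P_{apu}$ has link $(q,r,q',r')$, which leaves
$x\in\{c,p'\}$.
Likewise $x\in\{c,q'\}$, so $x=c$.
The same applies to~$u'$.
Then $\lk(pqr)=(a,u,c,u')$, with only two vertices without label~$a$.
\end{proof}

\begin{lemma}
\label{l:rigid}
Every blank vertex has at least two neighbors of each color.
Some ridge is full.
\end{lemma}

\begin{proof}
Suppose that a blank vertex $v$ has at most one neighbor of some color.
Give $v$ this color, and make that neighbor blank if it exists.
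The new coloring is large, but some facet through $v$ now has three
blank vertices.
This contradicts Lemma~\ref{l:four}.

Hence at most one set of three neighbors of $v$ has a single color.
By Lemma~\ref{l:ridge}, $v$ is the only blank vertex of at most one
ridge.
If no ridge were full, then the sum of $n(ab)$ over the 45 ridges would
be at least $90-8$.
By (\ref{sums}) it is~80.
\end{proof}

From now on we use the index coloring.
If a ridge $P_{ab}$ is full, then by Lemma~\ref{l:four}
\begin{equation}
\label{aorb}
\text{every blank vertex has label $a$ or label $b$.}
\end{equation}

\begin{lemma}
\label{l:cube}
Some full ridge is a cube.
\end{lemma}

\begin{proof}
Let $P_{ab}$ be a full hexagonal prism, labeled as in
Lemma~\ref{l:prism}.
A vertex $auu'13$ would be blank, by Lemma~\ref{l:game}(b) for the
square $P_{ab2}$.
Since $n(a)=4$, Lemma~\ref{l:prism} shows that $auu'$ does not occur.
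Neither does $buu'$.
So the ridge $P_{uu'}$ has at most six facets, and is full by
(\ref{aorb}).
\end{proof}

Let $P_{ab}$ be a full cube, labeled as in Section~\ref{s:cubes}.
By Lemma~\ref{l:game}(b),
\begin{equation}
\label{cord}
\text{every vertex outside $P_{ab}$ with neither label $c$ nor label $d$
is blank.}
\end{equation}
By Lemma~\ref{l:delete}(b), we can assume that $a11'$ and $b33'$ occur,
and that $b11'$ and $a33'$ do not.
By (\ref{aorb}), all blank vertices of the ridge $P_{11'}$ lie in~$P_a$.
It remains to look at the third diagonal.

\begin{lemma}
\label{l:third}
Neither $a22'$ nor $b22'$ occurs.
\end{lemma}

\begin{proof}
By symmetry, it suffices to exclude $a22'$.
Suppose that it occurs, and omit the letter $a$ as in
Section~\ref{s:cubes}.
If one of the ridges $3$ and $3'$ has at most one blank vertex, then it
is a cube, because $33'$ is not present.
By Lemma~\ref{l:adjacent} and (\ref{cord}), the ridge $P_{11'}$ then
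contains a triangle but only one blank vertex, contrary to
Lemma~\ref{l:ridge}.
So the disjoint ridges $3$ and $3'$ have two blank vertices each, and
\begin{equation}
\label{middle}
\text{every vertex of $P_a$ with neither label $3$ nor label $3'$ is
colored.}
\end{equation}
In particular, $11'22'$ is not a vertex, by (\ref{cord}).

\smallskip
\emph{Step 1: We can assume that $11'$ is a chord at $3$ and $22'$ is a
chord at~$3'$.}
Suppose that $11'$ is a chord at neither $3$ nor~$3'$.
Then the polygon $11'$ is even by (\ref{middle}), so its link is
$(2,c,2',d)$.
The disk formed by $11'2$ and $11'2'$ separates $c$ from $d$ and $3$
from~$3'$.
Say that the edge $22'$ is on the side of $d$ and~$3'$.
The ridge $d$ has at most five facets and hence two blank vertices.
An edge of $\lk(22')$ that avoids $d$ gives a third, by (\ref{cord}).
All three have label~$3'$, which is too many.
The same argument applies to~$22'$, and the two chords are at different
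labels.

\smallskip
By Lemma~\ref{l:half}(a), each of the four halves of $D_3$ and $D_{3'}$
now contains exactly one blank vertex.
The interior labels of these halves are among $c$ and~$d$.

\smallskip
\emph{Step 2: Both blank vertices with label $3$ have the labels $1$
and~$1'$.}
Otherwise $P_{11'}$ has at most one blank vertex.
Then the polygon $11'$ is even, so it is a square.
Suppose that a half of $D_3$ has no interior label, so that, say,
$11'23$ is a blank vertex.
Its three neighbors on $P_{11'}$ have the same color, and its other two
neighbors $b123$ and $b1'23$ have different colors.
This contradicts Lemma~\ref{l:rigid}.
So $c$ and $d$ lie in different halves, and $\lk(11')=(3,c,j,d)$ with
$j\in\{2,2'\}$.
If $c$, say, is in the half at~$j$, then the ridge $c$ is a tetrahedron
with link on $1,1',j,3$.
By (\ref{middle}) it has two blank vertices in that half, which is
impossible.

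\smallskip
\emph{Step 3: The labels $c$ and $d$ do not lie in different halves
of~$D_3$.}
Suppose that they do, so that $c11'3$ and $d11'3$ are blank.
We claim that the ridge $2$ has two blank vertices.
Among its facets, $2'$ is disjoint from the square~$b$, and meets $3'$
but not~$3$.
So the ridge is not a cube.
If it is a hexagonal prism, then its hexagons are $1$ and~$1'$, and
$122'3'$ and $1'22'3'$ are two blank vertices by (\ref{cord}).
The claim follows by Lemma~\ref{l:ridge}, and it holds for the ridge
$2'$ as well.
The ridges $c$ and $d$ contain the triangles $c3$ and $d3$, so they also
have two blank vertices each.
Hence the blank vertices of $P_a$ are
\[
c11'3,\quad d11'3,\quad c22'3',\quad d22'3' .
\]
Both blank vertices with label $1$ also have label~$1'$, so they cannot
lie in different halves of~$D_1$.
By Lemma~\ref{l:half}(a), there is no chord at~$1$, and likewise none at
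$1'$, $2$, or~$2'$.
Let $c$ be in the half of $D_3$ at~$j$, and let $d$ be in the half of
$D_{3'}$ at~$i$.
Then $\lk(ij)=(b,3,c,d,3')$, and $ij$ is a full pentagon, which is
impossible.

\smallskip
\emph{Step 4: The remaining case.}
Some half of $D_3$ has no interior label, say the half at~$2$.
Its blank vertex is $11'23$.
Name $c$ and $d$ so that the blank vertex of the other half does not
have label~$d$.
Then the ridge $d$ has at most one blank vertex, so it is a cube.
Its link has six of the labels $1,1',2,2',3,3',c$.

So $d$ lies in a half of $D_3$ or~$D_{3'}$.
In any such half it has degree four.
This means that $d$ is joined to $c$ and to all three corners, and that
$c$ has degree three.
Hence the ridge $c$ contains a triangle and has two blank vertices, one
of which must be $c11'3$.
Thus $\lk(11')$ contains $2,3,c$ consecutively.
If $d$ were in both $D_3$ and $D_{3'}$, then $\lk(d)$ would have seven
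labels.

Suppose that $d$ is in~$D_3$.
Then $\lk(d)=\{3,2\}*(1,2',1',c)$, so $d11'$ does not occur and
$\lk(11')=(2,3,c)$.
Now $c2$ is a triangle with link $(1,d,1')$, contrary to (\ref{middle}).

So $d$ is in $D_{3'}$, say in the half at~$1$, and
$\lk(d)=\{3',1'\}*C$ for a cycle $C$ on $1,2,2',c$.
Then $\lk(11')$ is $(2,3,c,d)$ or $(2,3,c,2',d)$.
As $c$ is the only interior label of~$D_3$, the second cycle would make
the ridge $c$ a tetrahedron that does not meet the ridge~$d$.
So the first one holds, and $C=(2,1,c,2')$.
Consider the closed walk
\[
d123',\ b123',\ \ldots,\ b1'2'3,\ c1'2'3,\ cd1'2',\ \ldots,\ d123' ,
\]
where the dots stand for paths of length three between antipodal
vertices of the cubes $b$ and~$d$.
The vertices $d123'$ and $c1'2'3$ are colored, because the blank
vertices of their halves lie on the triangle $c3'$ and at $c11'3$,
respectively.
The vertex $cd1'2'$ is colored by (\ref{middle}), and the path in the
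cube $d$ can avoid its blank vertex.
So the walk is fully colored and has length nine, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:third} and (\ref{aorb}), the ridge $P_{22'}$ is full and
has at most six facets.
So it is a cube, and the labels found on none of its vertices are $a$
and~$b$.
By (\ref{aorb}) and Lemma~\ref{l:game}(b), every vertex of $P$ with
neither label $a$ nor label $b$ is colored and lies on~$P_{22'}$.

This applies to the vertices of $P_{11'}$ outside~$P_a$.
They are therefore the two ends of the edge $P_{11'22'}$, and by
(\ref{cord}) these are $11'22'c$ and $11'22'd$.
Hence $\lk(a11')=(2,c,2',d)$.
In the ball of Section~\ref{s:cubes}, the disk formed by $11'2$ and
$11'2'$ then separates $c$ from~$d$, so $acd$ does not occur.
The same argument with $b$ and $33'$ shows that $bcd$ does not occur.
But then all vertices of the ridge $P_{cd}$ lie on the different ridge
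$P_{22'}$, which is impossible.
\end{proof}

\end{document}
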